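\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Tw}{\mathcal{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent #1\ \underline{#2}\par\nobreak\noindent\ignorespaces}

\title{A Short Proof of the Araki--Moriya Theorems on\\
Joint Extension of States for a CAR System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Araki and Moriya on states of a
Fermion system with prescribed restrictions to disjoint subsystems.

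For a pair of subsystems, all extensions of a pure state of the first are
found at once, by compressing the second subsystem to the GNS space of that
state and applying Schur's lemma. The result on an arbitrary number of pure
states then follows from convexity, and the classification of joint
extensions of a pure and a general state from two linear equations.
No weak closures or infinite tensor products are needed.
\end{abstract}

\section{Introduction and Results}
\label{sec:intro}

States prescribed on disjoint subsystems of a Fermion system need not be
restrictions of a common state. This was studied for pairs of pure states
by Moriya \cite{M1}, and then by Araki and Moriya \cite{AM}, whose main
results are Theorems \ref{thm:product} and \ref{thm:pure} below.
We give a simpler proof of these two theorems in their full generality.
The other three theorems of \cite{AM} follow quickly from the same argument
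and are included. Theorems are numbered as in \cite{AM}.

Let $\Al$ be the CAR algebra, the $C^*$-algebra with generators $a_i$,
$i\in\mathbb{N}$, and relations
\[
a_i^*a_j+a_ja_i^*=\delta_{ij}\id,\qquad a_ia_j+a_ja_i=0 .
\]
For $\I\subset\mathbb{N}$, write $\Al(\I)$ for the unital $C^*$-subalgebra
generated by the $a_i$ with $i\in\I$. The automorphism $\Theta$ with
$\Theta(a_i)=-a_i$ splits each $A\in\Al(\I)$ into its even and odd parts
\[
A_\pm=\tfrac12\bigl(A\pm\Theta(A)\bigr)\in\Al(\I)_\pm .
\]
A state $\vp$ is \emph{even} if $\vp\Theta=\vp$, that is, if it vanishes on
odd elements. Its GNS triplet is $(\Hil_\vp,\pi_\vp,\Omega_\vp)$.
Inner products are linear in the second variable.

Let $\I_1,\I_2,\dots$ be finitely or infinitely many mutually disjoint
subsets of $\mathbb{N}$, and let $\vp_i$ be a state of $\Al(\I_i)$.
A \emph{joint extension} is a state $\vp$ of $\Al(\cup_i\I_i)$ which restricts
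to $\vp_i$ for every $i$. It is a \emph{product state extension} if, for
every $k$,
\begin{equation}
\label{eq:product}
\vp(A_1\cdots A_k)=\vp_1(A_1)\cdots\vp_k(A_k),\qquad A_i\in\Al(\I_i).
\end{equation}

\begin{thm}
\label{thm:product}
{\rm(1)} The $\vp_i$ have a product state extension if and only if at most
one of them is non-even. There is never more than one such extension, and it
is even exactly when every $\vp_i$ is even.\\
{\rm(2)} Let every $\vp_i$ be pure. Then a joint extension exists if and only
if at most one $\vp_i$ is non-even. In that case the product state extension
is the only joint extension, and it is pure.
\end{thm}

The next two theorems decide when a product state extension is pure.

\begin{thm}
\label{thm:alpha}
Let $\vp_i$ be even for $i\ge2$, and let $\vp$ be the product state
extension.\\
{\rm(1)} Purity of $\vp$ implies purity of $\vp_1$.\\
{\rm(2)} If $\pi_{\vp_1}$ and $\pi_{\vp_1\Theta}$ are not disjoint
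(for instance, if $\vp$ is even), then $\vp$ is pure exactly when every
$\vp_i$ is pure.
\end{thm}

\begin{thm}
\label{thm:beta}
Let $\vp$ be the product state extension of a pair $\vp_1,\vp_2$, with
$\vp_2$ even and with $\pi_{\vp_1}$ disjoint from $\pi_{\vp_1\Theta}$.\\
{\rm(1)} $\vp$ is pure exactly when both $\vp_1$ and
$\vp_{2+}\equiv\vp_2|_{\Al(\I_2)_+}$ are pure.\\
{\rm(2)} Let $\vp$ be pure. Then $\vp_2$ fails to be pure if and only if
$\vp_2=\frac12(\widehat\vp_2+\widehat\vp_2\Theta)$ for a pure state
$\widehat\vp_2$ with $\pi_{\widehat\vp_2}$ disjoint from
$\pi_{\widehat\vp_2\Theta}$.
\end{thm}

\begin{rem}
As reported in \cite{AM}, the existence criterion and the uniqueness in
Theorem \ref{thm:product} (1) go back to Powers \cite{P}, as do
Theorems \ref{thm:product} (2) and \ref{thm:alpha} when all states are even.
Theorem \ref{thm:product} (1) has since been treated for general graded
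$C^*$-algebras in \cite{CDF,CRZ} and for finitely many modes in \cite{Sz}.
\end{rem}

We turn to general joint extensions for a pair of subsystems. For such a pair,
$A$ always denotes an element of $\Al(\I_1)$, $B$ an element of $\Al(\I_2)$,
and $(\Hil_1,\pi_1,\Omega_1)$ the GNS triplet of $\vp_1$. Put
\[
p(\vp_1)\equiv\sup|(\Phi,\Psi)|,\qquad
\lambda(\vp_2)\equiv\sup\{\lambda\in\mathbb{R}:\ \vp_2-\lambda\,\vp_2\Theta\ge0\}.
\]
The first supremum runs over all representations of $\Al(\I_1)$ and all
vectors $\Phi,\Psi$ in them which induce $\vp_1$ and $\vp_1\Theta$,
respectively. Thus $p(\vp_1)^2$ is Uhlmann's transition probability \cite{U}
between these states.

For pure $\vp_1$, the representations $\pi_{\vp_1}$ and $\pi_{\vp_1\Theta}$
are either unitarily equivalent (case $(\alpha)$) or disjoint
(case $(\beta)$). In case $(\alpha)$ we fix, by Lemma \ref{lem:schur},
a self-adjoint unitary $u_1$ on $\Hil_1$ with
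\[
u_1\pi_1(A)u_1=\pi_1(\Theta(A)),\qquad (\Omega_1,u_1\Omega_1)\ge0 .
\]
In case $(\beta)$ we put $u_1\equiv0$. In both cases let
\[
f(A)\equiv(\Omega_1,\pi_1(A)u_1\Omega_1).
\]

\begin{thm}
\label{thm:pure}
Let $\vp_1$ be pure, let $\vp_2$ be arbitrary, and write $p=p(\vp_1)$.\\
{\rm(1)} The pair has a joint extension if and only if
\begin{equation}
\label{eq:criterion}
\lambda(\vp_2)\ge\frac{1-p}{1+p}.
\end{equation}
{\rm(2)} If $p\ne0$ and \eqref{eq:criterion} holds, the only joint extension
is given by
\begin{equation}
\label{eq:unique}
\vp(AB)=\vp_1(A)\vp_2(B_+)+\frac1p\,f(A)\vp_2(B_-).
\end{equation}
{\rm(3)} If $p=0$, then \eqref{eq:criterion} holds exactly when $\vp_2$ is
even, and the product state extension then exists.\\
{\rm(4)} Let $p=0$ and let $\vp_2$ be even. A non-product joint extension
exists if and only if case $(\alpha)$ holds and some non-even state
$\widetilde\vp_2$ of $\Al(\I_2)$ satisfies
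\begin{equation}
\label{eq:average}
\vp_2=\tfrac12(\widetilde\vp_2+\widetilde\vp_2\Theta).
\end{equation}
{\rm(5)} Let $p=0$. Every state $\widetilde\vp_2$ satisfying
\eqref{eq:average} gives a joint extension
\begin{equation}
\label{eq:family}
\vp(AB)=\vp_1(A)\vp_2(B_+)+f(A)\widetilde\vp_2(B_-),
\end{equation}
and there are no others. The choice $\widetilde\vp_2=\vp_2$ gives the product
state extension.
\end{thm}

\begin{thm}
\label{thm:disjoint}
Let $\vp_1$, pure or not, have $\pi_{\vp_1}$ disjoint from
$\pi_{\vp_1\Theta}$. Then $\vp_1$ and $\vp_2$ have a joint extension exactly
when $\vp_2$ is even.
\end{thm}

Our method is to leave $\vp_2$ unspecified and to find all extensions of
$\vp_1$ first.

\begin{pro}
\label{pro:key}
Let $\vp_1$ be pure and $p=p(\vp_1)$. Each state $\psi$ of $\Al(\I_2)$
defines a state $\vp^\psi$ of $\Al(\I_1\cup\I_2)$ by
\begin{equation}
\label{eq:key}
\vp^\psi(AB)=\vp_1(A)\psi(B_+)+f(A)\psi(B_-),
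\end{equation}
and these are all the states which extend $\vp_1$. The affine map
$\psi\mapsto\vp^\psi$ is injective in case $(\alpha)$. The restriction of
$\vp^\psi$ to $\Al(\I_2)$ is
\begin{equation}
\label{eq:marginal}
\frac{1+p}{2}\,\psi+\frac{1-p}{2}\,\psi\Theta .
\end{equation}
\end{pro}

\begin{rem}
Formula \eqref{eq:key} occurs in \cite[\S5]{AM}; what differs here is how it
is derived and used. The proof in \cite{AM} determines the quasi-equivalence
class of $\pi_\vp|_{\Al(\I_1)}$, locates $u_1$ in the weak closure of the even
subalgebra, and transports it to $\Hil_\vp$. It then applies Guichardet's
factorization lemma \cite[Lemma IV.4.11]{T} several times, with a separate
case analysis for two pure states. Purity of product states is obtained there
by computing a von Neumann algebra on an infinite tensor product.
We need none of these steps. We move the second subsystem down to $\Hil_1$,
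where Schur's lemma leaves only the operators $\id$ and $u_1$.
The obstruction for two pure states is then visible in \eqref{eq:marginal},
and purity of their extension follows from its uniqueness.

Three ingredients are taken over from \cite{AM} and proved again below: the
Jordan--Wigner twist of Lemma \ref{lem:twist} (see also \cite{M2}), the
normalization of $u_1$, and the argument of \S\ref{sub:product} (c).
Compression to a cyclic subspace and the convexity arguments are standard
devices. The computation of $p$ through intertwiners is a special case of a
known description of transition probabilities \cite{A}.
\end{rem}

\section{The Fermion Algebra}
\label{sec:algebra}

For disjoint $\I_1$ and $\I_2$, the CAR give
\begin{equation}
\label{eq:commute}
B_+A=AB_+,\qquad B_-A=\Theta(A)B_- ,
\end{equation}
first for monomials and then by linearity and continuity. Hence the products
$A_1\cdots A_k$ in \eqref{eq:product} span a dense subspace of
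$\Al(\cup_i\I_i)$. Taking adjoints shows that the product property of a pair
does not depend on the order of the two factors.

We use only textbook facts \cite{BR}. Operators satisfying the CAR define a
representation of the CAR algebra. A state is pure if and only if its GNS
representation has scalar commutant. Two representations are disjoint if and
only if they have no non-zero intertwiner. Finally, if a vector $\Phi$ in a
representation $\pi$ of $\Al(\I_1)$ induces $\vp_1$, then
$\pi_1(A)\Omega_1\mapsto\pi(A)\Phi$ extends to an isometry $V$ on $\Hil_1$
with
\begin{equation}
\label{eq:isometry}
V\Omega_1=\Phi,\qquad V\pi_1(A)=\pi(A)V,\qquad V^*\pi(A)=\pi_1(A)V^* .
\end{equation}
Two more such facts, needed only for Theorem \ref{thm:beta} (2), are recalled
in its proof.

\begin{lem}
\label{lem:twist}
Let $\pi$ be a representation of $\Al(\I_1)$ on $\Kil$, let $U$ be a
self-adjoint unitary with $U\pi(A)U=\pi(\Theta(A))$, and let $\eta\in\Kil$ be
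a unit vector. For every state $\psi$ of $\Al(\I_2)$ there is a state $\vp$ of
$\Al(\I_1\cup\I_2)$ with
\[
\vp(AB)=(\eta,\pi(A)\eta)\,\psi(B_+)+(\eta,\pi(A)U\eta)\,\psi(B_-).
\]
\end{lem}

\begin{proof}
The maps $A\mapsto\pi(A)\otimes\id$ and
$B\mapsto\id\otimes\pi_\psi(B_+)+U\otimes\pi_\psi(B_-)$ are representations on
$\Kil\otimes\Hil_\psi$. Odd elements of the two algebras have anticommuting
images. So the images of all generators satisfy the CAR and define a
representation of $\Al(\I_1\cup\I_2)$. Take the state induced by
$\eta\otimes\Omega_\psi$.
\end{proof}

\begin{cor}
\label{cor:pair}
For arbitrary states $\vp_1$ and $\psi$ there is a state $\vp$ with
$\vp(AB)=\vp_1(A)\psi(B_+)$. In particular, two states have a product state
extension if either of them is even.
\end{cor}

\begin{proof}
Take $\pi=\pi_1\oplus\pi_1\Theta$ and $\eta=\Omega_1\oplus0$, and let $U$
exchange the two summands.
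\end{proof}

Let $\Tw$ be the space of bounded operators $t$ on $\Hil_1$ such that
\[
t\,\pi_1(A)=\pi_1(\Theta(A))\,t\quad\text{for all }A .
\]
Since $\pi_1\Theta$ is the GNS representation of $\vp_1\Theta$, we have
$\Tw=\{0\}$ exactly when $\pi_{\vp_1}$ and $\pi_{\vp_1\Theta}$ are disjoint.

\begin{lem}
\label{lem:schur}
Let $\vp_1$ be pure. Then $u_1$ exists as described in \S\ref{sec:intro}, and
\[
\Tw=\mathbb{C}u_1,\qquad p(\vp_1)=(\Omega_1,u_1\Omega_1).
\]
Moreover, $\vp_1$ is even if and only if $p(\vp_1)=1$, and then $f=\vp_1$.
\end{lem}

\begin{proof}
The space $\Tw$ is closed under adjoints. A product of two of its elements
commutes with $\pi_1$, so it is a scalar. If $\Tw\ne\{0\}$, a real multiple of
a non-zero self-adjoint element of $\Tw$ is therefore a unitary $u_1$ with
$(\Omega_1,u_1\Omega_1)\ge0$. Every $t\in\Tw$ equals
$(tu_1)u_1\in\mathbb{C}u_1$.

Let $\Phi,\Psi$ induce $\vp_1,\vp_1\Theta$ in a representation $\pi$. Let $V$
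and $W$ be the isometries \eqref{eq:isometry} for $(\pi,\Phi)$ and
$(\pi\Theta,\Psi)$. Then $V^*W$ is a contraction in $\Tw$, so $V^*W=cu_1$ with
$|c|\le1$, and
\[
|(\Phi,\Psi)|=|(\Omega_1,V^*W\Omega_1)|\le(\Omega_1,u_1\Omega_1).
\]
The bound is $0$ in case $(\beta)$. In case $(\alpha)$ it is attained by
$\Phi=\Omega_1$, $\Psi=u_1\Omega_1$.

If $\vp_1$ is even, the choice $\Phi=\Psi$ gives $p(\vp_1)=1$.
If $p(\vp_1)=1$, then $u_1\Omega_1=\Omega_1$, whence $\vp_1\Theta=\vp_1$ and
$f=\vp_1$.
\end{proof}

\begin{lem}
\label{lem:compress}
Let $\vp$ be a state of $\Al(\I_1\cup\I_2)$ extending an arbitrary state
$\vp_1$. There is a positive unital linear map $T$ from $\Al(\I_2)$ to the
bounded operators on $\Hil_1$ such that
\[
T(B_+)\in\pi_1(\Al(\I_1))',\qquad T(B_-)\in\Tw,\qquad
\vp(AB)=(\Omega_1,\pi_1(A)T(B)\Omega_1).
\]
\end{lem}

\begin{proof}
Let $V$ be the isometry \eqref{eq:isometry} for $(\pi_\vp,\Omega_\vp)$, and put
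$T(B)\equiv V^*\pi_\vp(B)V$. By \eqref{eq:isometry},
\[
V^*\pi_\vp(AB)V=\pi_1(A)T(B),\qquad V^*\pi_\vp(BA)V=T(B)\pi_1(A).
\]
The first identity gives the formula for $\vp(AB)$. The two together with
\eqref{eq:commute} give the assertions on $T(B_\pm)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
The state $\vp^\psi$ exists by Lemma \ref{lem:twist} applied to
$(\pi_1,u_1,\Omega_1)$ in case $(\alpha)$, and by Corollary \ref{cor:pair} in
case $(\beta)$. Setting $B=\id$ in \eqref{eq:key} shows that it extends
$\vp_1$. Setting $A=\id$ gives $\psi(B_+)+p\,\psi(B_-)$, which is
\eqref{eq:marginal}. In case $(\alpha)$ we have $f\ne0$ because $\Omega_1$ is
cyclic, so $\vp^\psi$ determines $\psi$.

Now let $\vp$ be any state extending $\vp_1$, with $T$ as in
Lemma \ref{lem:compress}. By purity and Lemma \ref{lem:schur}, $T(B_+)$ is a
multiple of $\id$ and $T(B_-)$ is a multiple of $u_1$. Choose a unit vector
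$\xi\in\Hil_1$, with $u_1\xi=\xi$ in case $(\alpha)$. This is possible since
$(\Omega_1,u_1\Omega_1)\ge0$ excludes $u_1=-\id$. Then
$\psi(B)\equiv(\xi,T(B)\xi)$ is a state, and
\[
T(B)=\psi(B_+)\id+\psi(B_-)u_1 .
\]
The formula for $\vp(AB)$ in Lemma \ref{lem:compress} now reads
$\vp=\vp^\psi$.
\end{proof}

\section{Product State Extension}

\subsection{Theorem \ref{thm:product} (1)}
\label{sub:product}

\step{(a)}{Uniqueness and evenness}
Equation \eqref{eq:product} fixes $\vp$ on a dense subspace. Since $\vp\Theta$
is the product state extension of the $\vp_i\Theta$, it equals $\vp$ exactly
when $\vp_i\Theta=\vp_i$ for all $i$.

\step{(b)}{Existence}
Let at most one $\vp_i$ be non-even. Starting from $\vp^{(1)}=\vp_1$, let
$\vp^{(k)}$ be the product state extension of $\vp^{(k-1)}$ and $\vp_k$.
It exists by Corollary \ref{cor:pair}, since by (a) one of these two states is
even. Each $\vp^{(k)}$ extends its predecessor and has norm one. Together they
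extend by continuity to a state of $\Al(\cup_i\I_i)$ satisfying
\eqref{eq:product}.

\step{(c)}{Necessity}
Suppose that $\vp_i$ and $\vp_j$ are non-even, $i<j$. There are self-adjoint
odd elements $x\in\Al(\I_i)$ and $y\in\Al(\I_j)$ for which the real number
$\vp_i(x)\vp_j(y)$ is non-zero. But $(xy)^*=-xy$, so every state is purely
imaginary on $xy$. Hence \eqref{eq:product} cannot hold.

\subsection{Theorem \ref{thm:product} (2)}
\label{sub:allpure}

Existence is contained in (1). Let all $\vp_i$ be pure, and let $\vp$ be any
joint extension.

\step{(a)}{At most one state is non-even}
Suppose, say, that $\vp_1$ is non-even, so that $p=p(\vp_1)<1$. For $j\ne1$,
Proposition \ref{pro:key} applied to the restriction of $\vp$ to
$\Al(\I_1\cup\I_j)$ gives a state $\psi$ with
\[
\vp_j=\frac{1+p}{2}\,\psi+\frac{1-p}{2}\,\psi\Theta .
\]
Both weights are positive and $\vp_j$ is pure. So $\vp_j=\psi=\psi\Theta$,
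and $\vp_j$ is even.

\step{(b)}{Product property}
If the pure state in Proposition \ref{pro:key} is even, then $f=\vp_1$ and
\eqref{eq:key} is a product. Thus every extension of an even pure state
factorizes, whatever the second subsystem is. Consider
$\vp(A_jA_{j+1}\cdots A_l)$ with $j<l$. By (a), $\vp_j$ or $\vp_l$ is even, so
the corresponding end factor splits off. Induction on $l-j$ gives
\eqref{eq:product}. In particular, the joint extension is unique.

\step{(c)}{Purity}
Let $\vp=\frac12(\vp'+\vp'')$ with states $\vp',\vp''$. Since each $\vp_i$ is
pure, $\vp'$ and $\vp''$ both restrict to $\vp_i$. They are therefore joint
extensions, and $\vp'=\vp''=\vp$ by (b). \qed

\subsection{Theorem \ref{thm:alpha}}

Fix $i$ and suppose that $\vp_j$ is even for all $j\ne i$. The product state
extension then exists for every choice of $\vp_i$, and it depends affinely and
injectively on $\vp_i$. So it can be pure only if $\vp_i$ is pure. With $i=1$
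this is (1).

The if part of (2) is Theorem \ref{thm:product} (2). Conversely, let $\vp$ be
pure. Then $\vp_1$ is pure and case $(\alpha)$ holds. Take $\cup_{i\ge2}\I_i$
as the second subsystem, and let $\chi$ be the even product state extension of
$\vp_2,\vp_3,\dots$. Then $\vp=\vp^\chi$. As $\psi\mapsto\vp^\psi$ is affine
and injective, $\chi$ is pure. The first paragraph, applied to $\chi$, shows
that $\vp_i$ is pure for every $i\ge2$. \qed

\subsection{Theorem \ref{thm:beta}}

(1) By Theorem \ref{thm:alpha} (1) we may assume that $\vp_1$ is pure. Let $E$
be the convex set of states of $\Al(\I_1\cup\I_2)$ extending $\vp_1$. As in
\S\ref{sub:allpure} (c), any convex decomposition of $\vp$ takes place in $E$,
so $\vp$ is pure exactly when it is extreme in $E$. Since $f=0$, the members of
$E$ are the states $AB\mapsto\vp_1(A)\psi(B_+)$. Every state $\omega$ of
$\Al(\I_2)_+$ is the restriction of a state $\psi$, namely
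$\psi(B)=\omega(B_+)$. Hence restriction to $\Al(\I_2)_+$ is an affine
bijection of $E$ onto the state space of that algebra. It sends $\vp$ to
$\vp_{2+}$, and (1) follows.

(2) The if part holds because disjointness forces
$\widehat\vp_2\ne\widehat\vp_2\Theta$. For the converse we recall that a pure
state of a $C^*$-subalgebra has a pure extension, and that a positive
functional dominated by a pure state is a multiple of it.

By (1), $\vp_{2+}$ is pure. Let $\widehat\vp_2$ be a pure extension of it to
$\Al(\I_2)$, with GNS triplet $(\Hil,\pi,\Omega)$. Then
$\vp_2=\frac12(\widehat\vp_2+\widehat\vp_2\Theta)$, since both sides are even
and agree on even elements. It remains to show that $\vp_2$ is pure if $\pi$
and $\pi\Theta$ are not disjoint.

In that case let $u$ be the unitary of Lemma \ref{lem:schur} for
$\widehat\vp_2$, and put $\eta\equiv\frac12(\id+u)\Omega\ne0$. The functional
$\omega(B)\equiv(\eta,\pi(B)\eta)$ is even because $u\eta=\eta$. The projection
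$\frac12(\id+u)$ commutes with $\pi(\Al(\I_2)_+)$, so $\omega\le\vp_{2+}$ on
$\Al(\I_2)_+$. Hence $\omega=\|\eta\|^2\vp_2$ there, and by evenness on all of
$\Al(\I_2)$. Thus $\vp_2$ is a vector state of the irreducible representation
$\pi$, and it is pure. \qed

\section{Pair of General States: Theorem \ref{thm:disjoint}}

Here $\Tw=\{0\}$. If a joint extension exists, Lemma \ref{lem:compress} gives
$T(B_-)=0$, so $\vp_2(B_-)=(\Omega_1,T(B_-)\Omega_1)=0$. The converse is
Corollary \ref{cor:pair}. \qed

\section{Pair of Pure and General States: Theorem \ref{thm:pure}}

By Proposition \ref{pro:key}, the joint extensions are the states $\vp^\psi$
for which
\begin{equation}
\label{eq:linear}
\psi(B_+)=\vp_2(B_+),\qquad p\,\psi(B_-)=\vp_2(B_-)\qquad\text{for all }B.
\end{equation}
The set of $\lambda$ with $\vp_2-\lambda\,\vp_2\Theta\ge0$ is a closed
half-line bounded above. So \eqref{eq:criterion} is equivalent to
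\begin{equation}
\label{eq:positive}
(1+p)\,\vp_2-(1-p)\,\vp_2\Theta\ge0 .
\end{equation}

\subsection{The case $p\ne0$}

Exactly one linear functional satisfies \eqref{eq:linear}, namely
\[
\psi=\frac1{2p}\bigl((1+p)\,\vp_2-(1-p)\,\vp_2\Theta\bigr).
\]
It has $\psi(\id)=1$, so it is a state if and only if \eqref{eq:positive}
holds. Substituting it in \eqref{eq:key} gives \eqref{eq:unique}. This proves
(2), and (1) for $p\ne0$.

\subsection{The case $p=0$}

The functional $\vp_2-\vp_2\Theta$ vanishes at $\id$, so it is positive only if
it is zero. Hence \eqref{eq:positive} says that $\vp_2$ is even. The equations
\eqref{eq:linear} say that $\vp_2=\frac12(\psi+\psi\Theta)$. They have a
solution exactly when $\vp_2$ is even, and then the solution $\psi=\vp_2$ gives
the product state extension. This proves (3) and the rest of (1). With
$\widetilde\vp_2=\psi$, formula \eqref{eq:key} becomes \eqref{eq:family}, which
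proves (5).

In case $(\beta)$ we have $f=0$, so every solution $\psi$ gives the product
state extension. In case $(\alpha)$ the map $\psi\mapsto\vp^\psi$ is injective.
A solution then gives a different extension exactly when $\psi\ne\vp_2$, that
is, when $\psi\ne\psi\Theta$. This proves (4). \qed

\begin{thebibliography}{99}

\bibitem{A}
P.~M.~Alberti, A note on the transition probability over $C^*$-algebras,
Lett. Math. Phys. \textbf{7} (1983), 25--32.

\bibitem{AM}
H.~Araki and H.~Moriya, Joint extension of states of subsystems for a CAR
system, Commun. Math. Phys. \textbf{237} (2003), 105--122;
arXiv:math-ph/0306044.

\bibitem{BR}
O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical
Mechanics} 1, 2, second edition, Springer, 1987, 1997.

\bibitem{CDF}
V.~Crismale, R.~Duvenhage and F.~Fidaleo, $C^*$-fermi systems and detailed
balance, arXiv:2010.07296.

\bibitem{CRZ}
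V.~Crismale, S.~Rossi and P.~Zurlo, On $C^*$-norms on $\mathbb{Z}_2$-graded
tensor products, arXiv:2112.03988.

\bibitem{M1}
H.~Moriya, Some aspects of quantum entanglement for CAR systems,
Lett. Math. Phys. \textbf{60} (2002), 109--121.

\bibitem{M2}
H.~Moriya, Validity and failure of some entropy inequalities for CAR systems,
arXiv:math-ph/0405042.

\bibitem{P}
R.~T.~Powers, \emph{Representations of the canonical anticommutation
relations}, Thesis, Princeton University, 1967.

\bibitem{Sz}
Sz.~Szalay, Z.~Zimbor\'as, M.~M\'at\'e, G.~Barcza, C.~Schilling and
\"O.~Legeza, Fermionic systems for quantum information people,
arXiv:2006.03087.

\bibitem{T}
M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\bibitem{U}
A.~Uhlmann, The ``transition probability'' in the state space of a
$*$-algebra, Rep. Math. Phys. \textbf{9} (1976), 273--279.

\end{thebibliography}
\end{document}
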